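\documentclass{amsart}

\title{Characters of ultrafilters in Magidor extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rge}{rge}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Spch}{Sp_\chi}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\Coll}{Coll}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{claim}[definition]{Claim}
\newtheorem{fact}[definition]{Fact}
\newtheorem{theorem}{Theorem}

{\theoremstyle{definition}
  \newtheorem{remark}[definition]{Remark}
  \newtheorem*{notation}{Notation}
}

\begin{document}

\begin{abstract}
Cummings and Morgan constructed a model in which a singular strong limit cardinal $\kappa$ has uncountable cofinality, $2^\kappa$ is weakly inaccessible, and all regular cardinals between $\kappa$ and $2^\kappa$ occur as characters of uniform ultrafilters on $\kappa$. We give a simpler proof from the same hypotheses. It uses a Cohen preparation followed by ordinary Magidor forcing, and needs neither extender-based forcing nor scales.
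\end{abstract}

\maketitle

\section{Introduction}

The ultrafilter number $\mathfrak u$ is the cardinal invariant which records how few sets are needed to generate a non-principal ultrafilter on $\omega$. The same question makes sense for uniform ultrafilters on any infinite cardinal, and one may ask for all the possible sizes of minimal generating sets as well as the least one.

\begin{definition}
Let $\mathcal U$ be a uniform ultrafilter on $\kappa$.
\begin{itemize}
\item A {\em base} for $\mathcal U$ is a subfamily $\mathcal B$ such that each $X\in\mathcal U$ almost contains a member of $\mathcal B$.
\item The {\em character} $\Ch(\mathcal U)$ is the minimum cardinality of a base.
\item The {\em character spectrum} $\Spch(\kappa)$ consists of the cardinals $\Ch(\mathcal U)$, as $\mathcal U$ ranges over the uniform ultrafilters on $\kappa$.
\end{itemize}
\end{definition}

For our proofs it makes no difference whether ``almost'' allows a bounded set of exceptions or any set of size less than $\kappa$. Characters lie in the interval $(\kappa,2^\kappa]$, so at a singular strong limit $\kappa$ the spectrum is interesting only when the Singular Cardinals Hypothesis fails. The following results are the closest to this paper.
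\begin{itemize}
\item (Garti and Shelah \cite{GS}) Starting with a supercompact cardinal, one can have $\kappa^+\in\Spch(\kappa)$ with $2^\kappa$ arbitrarily large. The model is obtained by a preparation followed by Prikry or Magidor forcing.
\item (Garti, Magidor and Shelah \cite{GMS}) When $\cf(\kappa)=\omega$, extender-based Prikry forcing and Levy collapses can put many regular cardinals into $\Spch(\kappa)$ at once.
\item (Garti, Gitik and Shelah \cite{GGS}) A strong limit $\aleph_\omega$ can carry a uniform ultrafilter of character less than $2^{\aleph_\omega}$.
\item (Cummings and Morgan \cite{CM}) When $\cf(\kappa)$ is uncountable, $2^\kappa$ can be weakly inaccessible while $\Spch(\kappa)$ contains every regular cardinal in $(\kappa,2^\kappa)$.
\end{itemize}

We reprove the two main theorems of \cite{CM}, which appear as Theorems \ref{main1} and \ref{main2} in Section \ref{mainsec}. The original proof modifies Merimovich's extender-based Magidor-Radin forcing \cite{Mer11}. Its hard part is to show that certain generic functions form scales, through an analysis of dense sets by fat trees. Here we make $2^\kappa=\lambda$ first, and then use Magidor's forcing \cite{Mag} with normal measures. There are two main points.
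\begin{itemize}
\item Let $D$ be a measure on a cardinal $\mu\in(\kappa,\lambda)$. Making $2^\kappa=\lambda$ destroys the measurability of $\mu$. However, if $j$ is an extender embedding with $j(\kappa)>\lambda$, then $j(D)$ lives above $\lambda$ and is generated by $j[D]$. We derive our normal measures from two-step iterations, arranged so that $j(D)$ is still a measure in the target model. It then reflects to measures below $\kappa$.
\item A short diagonal argument shows that, in the Magidor extension, a sum of these reflected measures is an ultrafilter with a base indexed by $D$ and a small set. Its character can be read off from that of $D$.
\end{itemize}
The only results we quote are the basic properties of Magidor forcing and textbook facts about forcing and embeddings.

Several ingredients are borrowed. Summing measures along a cofinal sequence comes from \cite{GS}, and \cite{GGS} already works with cofinal families in a product of filters. The lower bound for the character and the final collapse follow \cite{GMS} and \cite{CM}. The preparation is a variant of Woodin's argument for the failure of GCH at a measurable cardinal, with its auxiliary forcing and its alteration of a generic object (see \cite{Cum92,Cum10}). It also uses Hamkins' lottery sums \cite{Ham}, and the device of prescribing the values of Cohen functions at $\kappa$, as in \cite{GiSh}. Finite iterations, and the continuity of extender embeddings at points of large cofinality, appear in a different role in \cite{Mer07} and \cite{CM}.

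The paper is organised as follows:
\begin{itemize}
\item Section \ref{gensec} gives a criterion for the existence of an ultrafilter of prescribed character.
\item Section \ref{backsec} states the facts which we quote.
\item Section \ref{prepsec} defines the preparation.
\item Section \ref{itsec} constructs the normal measures.
\item Section \ref{magsec} verifies the criterion in the Magidor extension.
\item Section \ref{mainsec} deduces the two theorems.
\end{itemize}

\begin{notation}
We use the following conventions.
\begin{itemize}
\item A set $X$ {\em splits} $Y$ if $Y\cap X$ and $Y\setminus X$ are both non-empty.
\item A poset is {\em $\tau$-closed} if descending sequences of length less than $\tau$ have lower bounds.
\item A generic filter for Cohen forcing is identified with its union.
\end{itemize}
\end{notation}

\section{Generating ultrafilters} \label{gensec}

Let $\kappa$ be singular of cofinality $\rho$, and let $\langle\kappa_i:i<\rho\rangle$ be increasing and cofinal in $\kappa$.

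\begin{definition}
Let $\nu>\kappa$ be a limit ordinal. A {\em block system of length $\nu$} is a family of sets $Z_\xi(i)\subseteq[\kappa_i,\kappa_{i+1})$, for $\xi<\nu$ and $i<\rho$, such that:
\begin{enumerate}
\item[(B1)] For all $\xi,\eta<\nu$ there is $\zeta<\nu$ such that $Z_\zeta(i)\subseteq Z_\xi(i)\cap Z_\eta(i)$ for all large $i$.
\item[(B2)] For every $X\subseteq\kappa$ there is $\xi<\nu$ such that, for all large $i$, $X$ does not split $Z_\xi(i)$.
\item[(B3)] For every $\gamma<\nu$ there is $\zeta<\nu$ such that, for each $\xi<\gamma$, we have $|Z_\xi(i)\setminus Z_\zeta(i)|\ge\kappa_i$ for all large $i$.
\end{enumerate}
\end{definition}

A block system remains one in any extension with no new subsets of $\kappa$.

\begin{lemma} \label{generate}
If $2^\rho<\kappa$ and there is a block system of length $\nu$, then there is a uniform ultrafilter $\mathcal U$ on $\kappa$ with $\cf(\nu)\le\Ch(\mathcal U)\le|\nu|$.
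\end{lemma}

\begin{proof}
Fix a uniform ultrafilter $\mathcal F$ on $\rho$. For $e\in\mathcal F$ and $\xi<\nu$ let
\[ Y_{e,\xi}=\bigcup_{i\in e}Z_\xi(i). \]
Each of these sets has size $\kappa$ by (B3), and the intersection of two of them contains a third by (B1). Given $X\subseteq\kappa$, take $\xi$ as in (B2). One of the alternatives $Z_\xi(i)\subseteq X$ and $Z_\xi(i)\cap X=\emptyset$ holds throughout some $e\in\mathcal F$, so $X$ does not split $Y_{e,\xi}$. Thus the sets $Y_{e,\xi}$ generate a uniform ultrafilter $\mathcal U$, and $\Ch(\mathcal U)\le 2^\rho\cdot|\nu|=|\nu|$.

Suppose that $\mathcal U$ has a base of size less than $\cf(\nu)$. Shrinking its members, we may assume that they have the form $Y_{e,\xi}$, with $\xi$ below a fixed $\gamma<\nu$. Take $\zeta$ as in (B3). Since the intervals $[\kappa_i,\kappa_{i+1})$ are disjoint, $|Y_{e,\xi}\setminus Y_{\rho,\zeta}|=\kappa$ for all $e\in\mathcal F$ and $\xi<\gamma$. So no member of the base is almost contained in $Y_{\rho,\zeta}\in\mathcal U$, a contradiction.
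\end{proof}

\section{Background for the construction} \label{backsec}

\subsection{Magidor forcing}

We use Magidor's original forcing, in which the $i^{\rm th}$ point of the generic sequence is governed by the $i^{\rm th}$ measure. By a {\em stem} we mean a finite increasing partial function from $\rho$ to $\kappa$. We need only the following properties, for which see \cite{Mag} or the account in \cite{Fuchs}.

\begin{fact} \label{magidor}
Let $\rho<\kappa$ be regular and uncountable. Let $\langle U_i:i<\rho\rangle$ be normal measures on $\kappa$ which are Mitchell increasing, that is $U_i\in\Ult(V,U_l)$ for $i<l$. The associated Magidor forcing $\mathbb M$ has size at most $2^\kappa$, and:
\begin{enumerate}
\item Each condition has a stem, and conditions with the same stem are compatible. In particular $\mathbb M$ is $\kappa^+$-cc.
\item The union of the stems of the conditions in the generic filter is an increasing cofinal sequence $\langle\kappa_i:i<\rho\rangle$ in $\kappa$. If $\langle A_i:i<\rho\rangle\in\prod_{i<\rho}U_i$ is in the ground model, then $\kappa_i\in A_i$ for all large $i$.
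\item $\mathbb M$ preserves cardinals, and forces that $\kappa$ is a strong limit cardinal of cofinality $\rho$.
\end{enumerate}
\end{fact}

\subsection{Forcing and embeddings}

The next facts, and the standard factorisation of Easton support iterations, can be found in \cite{Cum10}.

\begin{fact} \label{standard}
Let $G$ be $\mathbb R$-generic over $V$.
\begin{enumerate}
\item (Easton) Let $\tau$ be regular and uncountable, $\mathbb R$ be $\tau$-cc and $\mathbb S$ be $\tau$-closed. Then $\mathbb R$ remains $\tau$-cc after forcing with $\mathbb S$, and forcing with $\mathbb S$ over $V[G]$ adds no sequences of ordinals of length less than $\tau$.
\item (Silver) If $j:V\to M$ is elementary, $G'$ is $j(\mathbb R)$-generic over $M$ and $j[G]\subseteq G'$, then $j$ lifts to $V[G]\to M[G']$ by the formula $j(\dot x^G)=j(\dot x)^{G'}$. If each element of $M$ is $j(f)(a)$ for some $a<\delta$ and some $f\in V$ with domain $\kappa$, then the same is true of $M[G']$ with $f\in V[G]$.
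\item An inner model $M$ of ZFC is closed under $\kappa$-sequences if it contains all $\kappa$-sequences of ordinals. In that case, if $\mathbb R\in M$ is $\kappa^+$-cc in $V$, then $M[G]$ is closed under $\kappa$-sequences in $V[G]$.
\end{enumerate}
\end{fact}

\section{The preparation} \label{prepsec}

From now on we work under the hypotheses of \cite[Section 4]{CM}. That is, GCH holds and $\rho<\kappa<\lambda$, where:
\begin{enumerate}
\item $\rho$ is an uncountable regular cardinal.
\item $\lambda$ is the first inaccessible limit of measurable cardinals above $\kappa$.
\item For $i<\rho$ there are extenders $E_i$, with ultrapowers $j_i:V\to M_i$, such that $j_i$ has critical point $\kappa$, $j_i(\kappa)>\lambda$, $V_\lambda\subseteq M_i$ and ${}^\kappa M_i\subseteq M_i$. Moreover $E_i\in M_l$ whenever $i<l<\rho$.
\end{enumerate}
We may assume that for some $\lambda_i$ with $\lambda\le\lambda_i<(\lambda^+)^{M_i}$,
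\begin{equation} \label{gens}
M_i=\{j_i(f)(a): f:\kappa\to V,\ a<\lambda_i\}.
\end{equation}

\begin{remark}
For $(\kappa,\lambda)$-extenders, \eqref{gens} holds with $\lambda_i=\lambda$. Longer extenders can be shortened by recursion on $l$. The extenders already shortened are computed in $M_l$ from the original ones, and have hereditary size $\lambda$ there. By GCH their sequence has the form $j_l(f)(\zeta)$ with $\zeta<(\lambda^+)^{M_l}$. Replace $M_l$ by the transitive collapse of $\{j_l(F)(a,\zeta):F\in V,\ a\in V_\lambda\}$. This model contains $V_\lambda$ and that sequence, is closed under $\kappa$-sequences because $V_\lambda$ is, and satisfies \eqref{gens}. Replace $E_l$ by the corresponding extender of length $\lambda_l$.
\end{remark}

If $i<l$ then, by the closure of $M_l$, the map $j_i\restriction M_l$ is the ultrapower map by $E_i$ as computed in $M_l$. In particular $j_i(V_\kappa)\in M_l$, and by \eqref{gens} it has size $\lambda$ there.

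For $\alpha<\kappa$ let $h(\alpha)$ be the first inaccessible limit of measurables above $\alpha$. Since $V_\lambda\subseteq M_i$, we have $h:\kappa\to\kappa$ and $j_i(h)(\kappa)=\lambda$.

Given an inaccessible $\alpha$ and a set $I$, we define two posets.
\begin{itemize}
\item $\mathbb A(\alpha,I)$ consists of the partial functions from $I\times\alpha$ to $V_\alpha$ of size less than $\alpha$, ordered by reverse inclusion.
\item $\mathbb K(\alpha,I)$ consists of all functions $f:\alpha\to\mathbb A(\alpha,I)$, where $f\le f'$ if $f(\beta)\supseteq f'(\beta)$ for all large $\beta<\alpha$.
\end{itemize}
The first is Cohen forcing, so it is $\alpha$-closed and $\alpha^+$-cc. The second will supply generic objects for the images of the first under all our embeddings.

\begin{lemma} \label{posets}
If $2^\alpha=\alpha^+$ then $\mathbb K(\alpha,I)$ is $\alpha^+$-closed and $\alpha^{++}$-cc. Hence $\mathbb A(\alpha,I)\times\mathbb K(\alpha,I)$ is $\alpha$-closed and $\alpha^{++}$-cc, preserves cofinalities, and adds the same $\alpha$-sequences of ordinals as its first factor.
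\end{lemma}

\begin{proof}
Let $\langle f_\xi:\xi<\delta\rangle$ be descending, with $\delta\le\alpha$. For $\beta<\alpha$ let $\gamma_\beta\le\min(\beta,\delta)$ be maximal such that $\langle f_\xi(\beta):\xi<\gamma_\beta\rangle$ is descending, and let $f(\beta)=\bigcup_{\xi<\gamma_\beta}f_\xi(\beta)$. Each $\xi<\delta$ is below $\gamma_\beta$ for all large $\beta$, so $f$ is a lower bound.

A condition mentions at most $\alpha$ elements of $I$. By the $\Delta$-system lemma and $2^\alpha=\alpha^+$, among any $\alpha^{++}$ conditions there are two which agree on the elements of $I$ that both mention. Their pointwise union extends both. The rest follows from Fact \ref{standard}(1).
\end{proof}

Call $\alpha<\kappa$ a {\em stage} if it is Mahlo and closed under $h$. Let $\mathbb P$ be the Easton support iteration of length $\kappa$ which is trivial except at stages. At a stage $\alpha$ it uses the lottery sum of the trivial poset and
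\[ \mathbb A(\alpha,V_{h(\alpha)})\times\mathbb K(\alpha,V_{h(\alpha)}), \]
all computed in the extension by $\mathbb P_\alpha$. That is, the generic object chooses one of the two posets and forces with it. If $\alpha$ is a stage or $\alpha=\kappa$, then $\mathbb P_\alpha$ is $\alpha$-cc and has size at most $\alpha$, so in its extension $\alpha$ is inaccessible and $2^\alpha=\alpha^+$. We regard $\mathbb P$ as a subset of $V_\kappa$.

We fix the following notation.
\begin{itemize}
\item $G$ is $\mathbb P$-generic, $W=V[G]$ and $I=V_\lambda^W$.
\item In $W$, $\mathbb A=\mathbb A(\kappa,I)$ and $\mathbb K=\mathbb K(\kappa,I)$. Both are subsets of $I$.
\item $g\times K$ is $\mathbb A\times\mathbb K$-generic over $W$, and $V^*=W[g\times K]$.
\item For $x\in I$, the function $g_x:\kappa\to V_\kappa^W$ is given by $g_x(\alpha)=g(x,\alpha)$.
\end{itemize}
As $|\mathbb P|=\kappa$, in $W$ the GCH holds from $\kappa$ upwards, $\lambda$ is inaccessible, and the measurable cardinals of $V$ above $\kappa$ are still measurable.

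\begin{lemma} \label{cofs}
$V^*$ has the same cofinalities as $V$, and $2^\kappa=\lambda$ in $V^*$.
\end{lemma}

\begin{proof}
Treat $\mathbb A\times\mathbb K$ as a final stage at $\kappa$, and let $\delta<\theta$ be regular in $V$. The forcing at stages above $\delta$ is $\delta^+$-closed. By GCH, the forcing at stages up to and including $\delta$ is a poset of size at most $\delta$, possibly followed by one last stage, which preserves cofinalities by Lemma \ref{posets}. So no cofinal map from $\delta$ to $\theta$ is added. Finally, the subsets of $\kappa$ in $V^*$ all lie in $W[g]$, where $2^\kappa=|I|=\lambda$.
\end{proof}

\section{Two-step iterations and normal measures} \label{itsec}

We lift the embeddings through $\mathbb P$ in two ways, making opposite choices in the lottery at $\kappa$.

\begin{lemma} \label{tails}
There are lifts
\begin{align*}
\pi&:W\to M'=M_0[G][H'] && \text{of $j_0$, defined in $W$,}\\
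j_i^*&:W\to M_i^*=M_i[G][g\times K][H_i] && \text{of $j_i$, defined in $V^*$, for each $i<\rho$.}
\end{align*}
Each of the filters $H'$ and $H_i$ is generated by $\kappa^+$ conditions. $M'$ is closed under $\kappa$-sequences in $W$, while $M_i[G][g\times K]$ and $M_i^*$ are closed under $\kappa$-sequences in $V^*$.
\end{lemma}

\begin{proof}
The iteration $j_i(\mathbb P)$ begins with $\mathbb P$, and $\kappa$ is one of its stages. Since $V_\lambda^{M_i[G]}=I$, the lottery there is between the trivial poset and $\mathbb A\times\mathbb K$. Let $Q$ be the trivial generic or $g\times K$ accordingly. By Fact \ref{standard}(3) and Lemma \ref{posets}, $M_i[G][Q]$ is closed under $\kappa$-sequences in $W[Q]$. The next stage is above $\lambda$, so the remainder $\mathbb T$ of the iteration is $\lambda^+$-closed in $M_i[G][Q]$.

Each dense open subset of $\mathbb T$ in $M_i[G][Q]$ has a name $j_i(f)(a)$, where $f:\kappa\to V_{\kappa+1}$ is in $V$ and $a<\lambda_i$. For fixed $f$, the dense open sets so named form a family of size at most $\lambda$ in $M_i[G][Q]$, so their intersection is dense. There are only $\kappa^+$ functions $f$. In $W[Q]$ we may therefore build a descending $\kappa^+$-sequence meeting all these intersections, using closure under $\kappa$-sequences at limit steps. It generates a $\mathbb T$-generic filter over $M_i[G][Q]$.

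Since $j_i[G]=G$, the embedding lifts. The target contains all $\kappa$-sequences of ordinals from $W[Q]$, because $M_i[G][Q]$ does.
\end{proof}

Now compose the two kinds of lift. Let $N_i=\bigcup_\gamma j_i^*(M'\cap V_\gamma^W)$ be the image of the class $M'$ under $j_i^*$, and let
\[ k_i=j_i^*\circ\pi:W\to N_i,\qquad s_i=j_i(\lambda_0). \]
Then $k_i$ has critical point $\kappa$. Since $\lambda\le\lambda_0<\pi(\kappa)$, we have
\[ \lambda_i<j_i(\kappa)<j_i(\lambda)\le s_i<k_i(\kappa). \]

\begin{lemma} \label{composite}
Let $i<\rho$.
\begin{enumerate}
\item $N_i$ and $M_i^*$ have the same sets of rank less than $j_i(\lambda)$.
\item $N_i$ is closed under $\kappa$-sequences in $V^*$.
\item Each element of $N_i$ is $k_i(F)(a,b)$ for some $a,b<s_i$ and some $F\in W$ with domain $\kappa\times\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $W$, the class $M'$ contains all sets of rank less than $\lambda$ and is closed under $\kappa$-sequences. Applying $j_i^*$ gives (1), and shows that $N_i$ is closed under $j_i(\kappa)$-sequences in $M_i^*$. Now (2) follows from Lemma \ref{tails}.

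An element $z$ of $N_i$ is $j_i^*(f)(a)$, where $a<\lambda_i$ and $f:\kappa\to M'$ is in $W$. By closure $f\in M'$, so $f=\pi(f')(c)$ for some $c<\lambda_0$ and $f'\in W$ with domain $\kappa$. Then $z=k_i(f')(j_i(c))(a)$, which gives (3).
\end{proof}

Next we lift $k_i$ through the Cohen forcing, with complete freedom in the choice of the values at $\kappa$.

\begin{lemma} \label{surgery}
Let $y:I\to V_{k_i(\kappa)}^{N_i}$ be a function in $V^*$. Let $q$ be the function on $k_i[I]\times(\kappa+1)$ given by
\[ q(k_i(x),\alpha)=g_x(\alpha)\ \text{ for }\alpha<\kappa,\qquad q(k_i(x),\kappa)=y(x). \]
Let $\Gamma=\bigcup_{f\in K}k_i(f)(s_i)$, and let $g^*$ be the result of overwriting $\Gamma$ with $q$. Then $g^*$ is $k_i(\mathbb A)$-generic over $N_i$, and $k_i$ lifts to $k_i:W[g]\to N_i[g^*]$ with $k_i(g_x)(\kappa)=y(x)$ for all $x\in I$.
\end{lemma}

\begin{proof}
We drop the subscript $i$.

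\begin{claim}
$\Gamma$ is $k(\mathbb A)$-generic over $N$.
\end{claim}

\begin{proof}
Since $\kappa\le s<k(\kappa)$, the map $f\mapsto k(f)(s)$ from $\mathbb K$ to $k(\mathbb A)$ preserves order, so the image of $K$ is directed. Let $O\in N$ be dense open in $k(\mathbb A)$. Write $O=k(F)(a,b)$ with $a,b<s$, where all values of $F$ are dense open in $\mathbb A$. For $\beta<\kappa$ the set $O_\beta=\bigcap_{a',b'<\beta}F(a',b')$ is dense, as $\mathbb A$ is $\kappa$-closed. So the functions $f$ with $f(\beta)\in O_\beta$ for all $\beta$ are dense in $\mathbb K$. For such an $f$ in $K$ we have $k(f)(s)\in O$.
\end{proof}

\begin{claim}
$g^*$ is $k(\mathbb A)$-generic over $N$.
\end{claim}

\begin{proof}
Let $A\in N$ be a maximal antichain, and let $J$ be the set of elements of $k(I)$ mentioned by members of $A$. By the chain condition $|J|\le k(\kappa)$ in $N$. So $J=k(F)(a,b)$, where the values of $F$ are subsets of $I$ of size at most $\kappa$. Let $I_0=\bigcup\rge(F)$. Then $|I_0|\le\kappa$ and $J\cap k[I]\subseteq k[I_0]$.

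By Lemma \ref{composite}(2), the restriction $q_0$ of $q$ to $k[I_0]\times(\kappa+1)$ is a condition in $k(\mathbb A)$. Overwriting $\Gamma$ with $q_0$ gives a generic function. Indeed, it amounts to applying the automorphism in $N$ which exchanges the values $\Gamma(z)$ and $q_0(z)$ at each $z\in\dom(q_0)$. This generic function extends a member of $A$, and it agrees with $g^*$ on $J\times k(\kappa)$. So $g^*$ extends a member of $A$.
\end{proof}

If $p\in\mathbb A$ and $p\subseteq g$, then $k(p)\subseteq q$, because $|p|<\kappa$ and $k$ fixes the elements of $V_\kappa^W$. So $k$ lifts, and $k(g_x)(\kappa)=g^*(k(x),\kappa)=y(x)$. This proves Lemma \ref{surgery}.
\end{proof}

We define $\vec U=\langle U_i:i<\rho\rangle$ by recursion in $V^*$. At step $i$, apply Lemma \ref{surgery} to the function
\[ y_i(x)=j_i^*(x)\ \text{ for }x\neq\emptyset,\qquad y_i(\emptyset)=\vec U\restriction i, \]
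obtaining $g_i^*$ and a lift of $k_i$, and let
\[ U_i=\{X\subseteq\kappa:\kappa\in k_i(X)\}. \]
All subsets of $\kappa$ in $V^*$, and all $\kappa$-sequences of them, lie in $W[g]$. So $U_i$ is a normal measure in $V^*$. The values $j_i^*(x)$ are permitted by Lemma \ref{composite}(1), and the next lemma shows that the value at $\emptyset$ is permitted too.

\begin{lemma} \label{mitchell}
For each $l<\rho$ we have $\vec U\restriction l\in N_l$. The sequence $\vec U$ is Mitchell increasing in $V^*$.
\end{lemma}

\begin{proof}
Suppose that $\vec U\restriction l$ has been defined, and let $\bar M=M_l[G][g\times K]$. We show by induction on $i<l$ that $U_i\in\bar M$. By closure under $\kappa$-sequences, the induction hypothesis gives $\vec U\restriction i\in\bar M$.

Since $I\in M_l[G]$, that model contains all bounded subsets of $\lambda$ from $W$. Since $\mathbb A\times\mathbb K\subseteq I$ is $\kappa^{++}$-cc, $\bar M$ contains all bounded subsets of $\lambda$ from $V^*$. The posets $j_0(\mathbb P)$ and $j_i(\mathbb P)$ belong to $M_l$ and have size at most $\lambda$ there. The filters $H'$ and $H_i$ are generated by $\kappa^+$ conditions, so they are coded by bounded subsets of $\lambda$. Hence $H'\in M_l[G]$ and $H_i\in\bar M$.

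Recall that $j_0\restriction M_l$ and $j_i\restriction M_l$ are definable in $M_l$. By the formula in Fact \ref{standard}(2), it follows that $\pi\restriction z\in M_l[G]$ and $j_i^*\restriction z\in\bar M$ for each $z\in M_l[G]$. Therefore $\bar M$ contains $j_i^*\restriction I$, $k_i\restriction I$ and $y_i$. By the explicit definition in Lemma \ref{surgery}, it contains $g_i^*$. Each $X\subseteq\kappa$ in $V^*$ is $\dot X^g$ for some $\mathbb A$-name $\dot X\in I$, and $X\in U_i$ if and only if $\kappa\in k_i(\dot X)^{g_i^*}$. So $U_i\in\bar M$, completing the induction.

By closure again $\vec U\restriction l\in\bar M\subseteq M_l^*$, and so $\vec U\restriction l\in N_l$ by Lemma \ref{composite}(1). Thus $U_l$ is defined and $k_l(g_\emptyset)(\kappa)=\vec U\restriction l$. For $i<l$ and $X\subseteq\kappa$ we have $k_l(X)\cap\kappa=X$, so
\[ X\in U_i\iff\{\alpha:X\cap\alpha\in g_\emptyset(\alpha)(i)\}\in U_l. \]
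Also $g_\emptyset(\alpha)(i)\subseteq P(\alpha)$ for $U_l$-many $\alpha$. So $\alpha\mapsto g_\emptyset(\alpha)(i)$ represents $U_i$ in $\Ult(V^*,U_l)$.
\end{proof}

We say that a property holds for {\em almost all} $\alpha$ if it holds on a set in $\bigcap_{i<\rho}U_i$. Apart from the Mitchell order, the next lemma is all we need to know about $\vec U$.

\begin{lemma} \label{reflect}
In $W$, let $D$ be a normal measure on a cardinal $\mu\in(\kappa,\lambda)$. The following hold in $V^*$.
\begin{enumerate}
\item For almost all $\alpha$, $g_D(\alpha)$ is a normal measure on the cardinal $g_\mu(\alpha)$, and $\alpha<g_\mu(\alpha)<\kappa$.
\item If $B,C\in D$, then $g_{B\cap C}(\alpha)=g_B(\alpha)\cap g_C(\alpha)$ for almost all $\alpha$. If also $|B\setminus C|=\mu$, then for almost all $\alpha$ the set $g_B(\alpha)\setminus g_C(\alpha)$ is a subset of $g_\mu(\alpha)$ of size $g_\mu(\alpha)$.
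\item If $b$ is a function with $b(\alpha)\in g_D(\alpha)$ for almost all $\alpha$, then there is $B\in D$ such that $g_B(\alpha)\subseteq b(\alpha)$ for almost all $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
The models $M_i^*$, $N_i$ and $N_i[g_i^*]$ have the same sets of rank less than $j_i(\lambda)$, by Lemma \ref{composite}(1) and the closure of $k_i(\mathbb A)$. Since $k_i(g_x)(\kappa)=j_i^*(x)$ for $x\ne\emptyset$, and $\kappa<j_i(\mu)<k_i(\kappa)$, parts (1) and (2) follow from the elementarity of $j_i^*$ and the definition of $U_i$.

For (3) we may assume that $b:\kappa\to V_\kappa^W$, so that $b\in W[g]$. For each $i$ we have $k_i(b)(\kappa)\in j_i^*(D)$. So $k_i(b)(\kappa)=j_i^*(F_i)(a)$ for some $a<\lambda_i$ and some $F_i:\kappa\to D$ in $W$. The sequence $\langle F_i:i<\rho\rangle$ is in $W$, since $\mathbb A\times\mathbb K$ is $\kappa$-closed. As $D$ is $\kappa^+$-complete, the set
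\[ B=\bigcap_{i<\rho}\bigcap_{\alpha<\kappa}F_i(\alpha) \]
is in $D$. Then $k_i(g_B)(\kappa)=j_i^*(B)\subseteq k_i(b)(\kappa)$ for every $i$.
\end{proof}

\section{Analysis of the Magidor extension} \label{magsec}

Let $V_1$ be a generic extension of $V^*$ by the Magidor forcing $\mathbb M$ for $\vec U$, with generic sequence $\langle\kappa_i:i<\rho\rangle$. The first lemma is a diagonal argument of the kind familiar from Prikry forcing. It holds for any Mitchell increasing sequence.

\begin{lemma} \label{split}
Let $X\subseteq\kappa$ be in $V_1$. There is a sequence $\langle\mathcal X_\alpha:\alpha<\kappa\rangle\in V^*$, with $\mathcal X_\alpha\subseteq P(\kappa)$ and $|\mathcal X_\alpha|\le|\alpha|+\rho$, such that for all large $i$ every subset of $\kappa_{i+1}$ which is split by $X$ is split by a member of $\mathcal X_{\kappa_i}$.
\end{lemma}

\begin{proof}
Work in $V^*$ with a name $\dot X$ for $X$. For a stem $t$ and a finite set $a\subseteq\rho$ lying above $\dom(t)$, we define $X_{t,a}\subseteq\kappa$ by recursion on $|a|$. Let $X_{t,\emptyset}$ be the set of $\xi$ such that some condition with stem $t$ forces $\xi\in\dot X$. If $l=\min(a)$, let
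\[ \xi\in X_{t,a}\iff\{\beta:\xi\in X_{t\cup\{(l,\beta)\},\,a\setminus\{l\}}\}\in U_l. \]
Let $\mathcal X_\alpha$ be the family of all $X_{t,a}$ with $\rge(t)\subseteq\alpha+1$.

Fix $l<\rho$. For each triple $(t,a,\xi)$ with $\min(a)=l$, the sets $X_{t,a}$ and $X_{t\cup\{(l,\beta)\},a\setminus\{l\}}$ agree at $\xi$ for $U_l$-many $\beta$. Taking a diagonal intersection, we find $A_l\in U_l$ such that
\begin{equation} \label{step}
X_{t,a}\cap\beta=X_{t\cup\{(l,\beta)\},\,a\setminus\{l\}}\cap\beta
\end{equation}
whenever $\beta\in A_l$, $\rge(t)\subseteq\beta$ and $\min(a)=l$.

Let $i$ be so large that $\kappa_l\in A_l$ for all $l>i$. Suppose that $\xi,\xi'<\kappa_{i+1}$, with $\xi\in X$ and $\xi'\notin X$. Take a single condition in the generic filter which forces both facts, and let $u$ be its stem. Then $\xi\in X_{u,\emptyset}$. Also $\xi'\notin X_{u,\emptyset}$, because conditions with the same stem are compatible.

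Let $t=u\restriction(i+1)$ and $a=\dom(u)\setminus(i+1)$. Applying \eqref{step} with $\beta=\kappa_l$ for each $l\in a$ in turn, we see that $X_{t,a}$ and $X_{u,\emptyset}$ agree below $\kappa_{i+1}$. So $X_{t,a}\in\mathcal X_{\kappa_i}$ contains $\xi$ and omits $\xi'$.
\end{proof}

\begin{lemma} \label{blocks}
If $\mu\in(\kappa,\lambda)$ is measurable in $V$, then in $V_1$ there is a block system of length $\mu^+$.
\end{lemma}

\begin{proof}
In $W$, fix a normal measure $D$ on $\mu$ and enumerate it as $\langle B_\xi:\xi<\mu^+\rangle$. Let
\[ Z_\xi(i)=g_{B_\xi}(\kappa_i)\cap[\kappa_i,\kappa_{i+1}). \]
By Fact \ref{magidor}(2), a property which holds in $V^*$ for almost all $\alpha$ holds of $\kappa_i$ for all large $i$. Almost all $\beta$ satisfy $g_\mu[\beta]\subseteq V_\beta$. So for all large $i$, $g_\mu(\kappa_i)$ is a cardinal and
\begin{equation} \label{between}
\kappa_i<g_\mu(\kappa_i)<\kappa_{i+1}.
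\end{equation}

Condition (B1) follows from Lemma \ref{reflect}(2), taking $B_\zeta=B_\xi\cap B_\eta$.

For (B2), let $X\subseteq\kappa$ and take $\langle\mathcal X_\alpha:\alpha<\kappa\rangle$ from Lemma \ref{split}. For almost all $\alpha$, the measure $g_D(\alpha)$ is $g_\mu(\alpha)$-complete and $|\mathcal X_\alpha|<g_\mu(\alpha)$. So in $V^*$ we may choose $b(\alpha)\in g_D(\alpha)$ which no member of $\mathcal X_\alpha$ splits. By Lemma \ref{reflect}(3) there is $\xi$ such that $g_{B_\xi}(\alpha)\subseteq b(\alpha)$ for almost all $\alpha$. For all large $i$ we have $Z_\xi(i)\subseteq b(\kappa_i)\cap\kappa_{i+1}$, and so $X$ does not split $Z_\xi(i)$.

For (B3), let $\gamma<\mu^+$. In $W$, a diagonal intersection gives $B\in D$ with $|B\setminus B_\xi|<\mu$ for all $\xi<\gamma$. Divide $B$ into two pieces of size $\mu$, and let $B_\zeta$ be the piece which is in $D$. Then $|B_\xi\setminus B_\zeta|=\mu$ for each $\xi<\gamma$. By Lemma \ref{reflect}(2) and \eqref{between}, $|Z_\xi(i)\setminus Z_\zeta(i)|=g_\mu(\kappa_i)>\kappa_i$ for all large $i$.
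\end{proof}

\section{The main theorems} \label{mainsec}

\begin{theorem} \label{main1}
Assume GCH. Let $\rho<\kappa$ be regular and uncountable, and let $\lambda$ be the first inaccessible limit of measurable cardinals above $\kappa$. Suppose that $\langle E_i:i<\rho\rangle$ is a Mitchell increasing sequence of extenders witnessing that $\kappa$ is $\lambda$-strong, whose ultrapowers are closed under $\kappa$-sequences. Then in some cardinal-preserving generic extension $\kappa$ is a strong limit cardinal of cofinality $\rho$, $2^\kappa=\lambda$, and $\Spch(\kappa)$ is unbounded in $\lambda$. In fact $\mu^+\in\Spch(\kappa)$ for every $V$-measurable $\mu\in(\kappa,\lambda)$.
\end{theorem}

\begin{proof}
The extension is $V_1$. By Lemma \ref{cofs} and Fact \ref{magidor}, cardinals are preserved and $\kappa$ is a strong limit of cofinality $\rho$. In $V^*$ we have $2^\kappa=\lambda$, and $\mathbb M$ is $\kappa^+$-cc of size at most $\lambda$. So $2^\kappa=\lambda$ in $V_1$. Lemmas \ref{blocks} and \ref{generate} give a uniform ultrafilter of character $\mu^+$ for each $V$-measurable $\mu\in(\kappa,\lambda)$, and these cardinals are unbounded in $\lambda$.
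\end{proof}

\begin{theorem} \label{main2}
Under the hypotheses of Theorem \ref{main1}, there is a generic extension in which $\kappa$ is a strong limit cardinal of cofinality $\rho$, $2^\kappa=\lambda$ is the first weakly inaccessible cardinal above $\kappa$, and $\Spch(\kappa)$ contains all regular cardinals in $(\kappa,\lambda)$.
\end{theorem}

\begin{proof}
We use the pattern of collapses from \cite{GMS,CM}, computed in $W$. Let $\langle\mu_\eta:\eta<\lambda\rangle$ list the $V$-measurable cardinals of $(\kappa,\lambda)$ in increasing order, and let $\nu_\eta=(\mu_\eta^+)^W$. For limit $\eta<\lambda$, the cardinal $\sigma_\eta=\sup_{\zeta<\eta}\mu_\zeta$ is singular by the choice of $\lambda$. In $W$ define
\[ \chi_0=\kappa^+,\qquad\chi_{\eta+1}=\nu_\eta^+,\qquad\chi_\eta=\sigma_\eta^+\ \text{ for limit }\eta, \]
so that $\chi_\eta<\mu_\eta$ for all $\eta$. Let $\mathbb L\in W$ be the product of the posets $\Coll(\chi_\eta,\nu_\eta)$ for $\eta<\lambda$, with supports bounded in $\lambda$. It is $\kappa^+$-closed in $W$. Let $L$ be $\mathbb L$-generic over $V_1$.

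\begin{claim} \label{collapse}
In $W[L]$, the cardinal $\lambda$ is the first weakly inaccessible above $\kappa$, the regular cardinals in $(\kappa,\lambda)$ are the $\chi_\eta$, and $\cf(\nu_\eta)=|\nu_\eta|=\chi_\eta$.
\end{claim}

\begin{proof}
For each $\eta$, $\mathbb L$ is the product of a poset of size $\nu_\eta$ and a $\nu_\eta^+$-closed poset. By Fact \ref{standard}(1), a regular cardinal of $W$ above $\nu_\eta$ still has cofinality greater than $\nu_\eta$ in $W[L]$. So $\lambda$ and the $\chi_{\eta+1}$ remain regular. So does $\chi_\eta$ for limit $\eta$, since its cofinality is at least the singular ordinal $\sigma_\eta$. The closure of $\mathbb L$ preserves $\chi_0$.

The generic surjection from $\chi_\eta$ onto $\nu_\eta$ has all its proper initial segments in $W$, so they are bounded in $\nu_\eta$. Hence $\cf(\nu_\eta)=|\nu_\eta|=\chi_\eta$. The only cardinals left in $(\kappa,\lambda)$ are the successor cardinals $\chi_\eta$ and the singular cardinals $\sigma_\eta$.
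\end{proof}

\begin{claim} \label{product}
$V_1[L]$ has the same subsets of $\kappa$ as $V_1$, and Claim \ref{collapse} remains true in $V_1[L]$.
\end{claim}

\begin{proof}
The model $V_1$ is an extension of $W[K]$ by the $\kappa^+$-cc poset $\mathbb A*\dot{\mathbb M}$. In $W[K]$ the poset $\mathbb L$ is still $\kappa^+$-closed, since $K$ adds no $\kappa$-sequences. By Fact \ref{standard}(1), $L$ adds no $\kappa$-sequences of ordinals to $V_1$, and $\mathbb A*\dot{\mathbb M}$ is $\kappa^+$-cc in $W[K][L]$.

The model $W[L]$ has the same $\kappa$-sequences as $W$. So there $2^\kappa=\kappa^+$ and $\mathbb K=\mathbb K(\kappa,I)$, and $\mathbb K$ preserves cofinalities by Lemma \ref{posets}. Thus passing from $W[L]$ to $W[L][K]$, and then to $V_1[L]$, preserves all cardinals and cofinalities above $\kappa$.
\end{proof}

It follows that in $V_1[L]$ the cardinal $\kappa$ is a strong limit of cofinality $\rho$, and $2^\kappa=\lambda$. For each $\eta<\lambda$, the block system of length $\nu_\eta$ from Lemma \ref{blocks} is still a block system there. Since $\cf(\nu_\eta)=|\nu_\eta|=\chi_\eta$, Lemma \ref{generate} gives a uniform ultrafilter on $\kappa$ of character $\chi_\eta$. This proves Theorem \ref{main2}.
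\end{proof}

\end{document}
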